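\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newenvironment{dem}{\medbreak\noindent{\sc Proof: }}{\hfill$\square$\par\medbreak}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\title{The Brun--Titchmarsh constant is below $2$\\ at almost all multiples of any point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $\varepsilon>0$, we find $\delta>0$ such that, for large $N$ and for every $M\ge0$, the interval $(hM,hM+N]$ contains at most $(2-\delta)N/\log N$ primes for almost all $h\le N^\varepsilon$. No bound on $M$ is assumed. We obtain a similar inequality for arithmetic progressions, and we pass the sifting limit of the linear sieve in the same sense. The proof uses the recent exclusion of Siegel zeros.
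\end{abstract}

\section{Introduction}

Our aim is to establish the next inequality.

\begin{thm}\label{main}
There are absolute constants $c>0$ and $N_0$ with the following property. Let
\begin{equation}\label{range}
N\ge N_0,\qquad \exp\bigl((\log N)^{3/4}\bigr)\le H\le N,
\end{equation}
and let $M\ge0$ be any real number. Then
\[
\pi(hM+N)-\pi(hM)\le\frac{2N}{\log N+c\log H}
\]
for all but at most $H^{1-c}$ of the integers $h\in[1,H]$.
\end{thm}

With $H=N^\varepsilon$, the constant $2$ of the Brun--Titchmarsh Theorem becomes $2/(1+c\varepsilon)$. The result has two companions, with the same $c$.

\begin{thm}\label{ap}
Assume \eqref{range}. Let $q\ge1$ and $a$ be integers and let $M\ge0$. For all but at most $H^{1-c}$ of the integers $h\in[1,H]$, we have
\[
\pi(hM+qN;q,ha)-\pi(hM;q,ha)\le\frac{2qN}{\phi(q)(\log N+c\log H)}.
\]
\end{thm}

For instance, if $q$ is any prime and $x/q$ is large in terms of $\varepsilon$, then $\pi(x;q,h)\le(2-\delta)x/(\phi(q)\log(x/q))$ for almost all $h\le(x/q)^\varepsilon$, with $\delta=\delta(\varepsilon)>0$.

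\begin{thm}\label{jac}
Let $z$ be large, let $\exp((\log z)^{4/5})\le H\le\sqrt z$ and let $M$ be real. For all but at most $H^{1-c}$ of the integers $h\in[1,H]$, the interval $(hM,hM+z^2H^{-c}]$ contains an integer with no prime factor below $z$.
\end{thm}

The published bounds that are uniform in the starting point have the shape $2N/(\log N+C)$. Montgomery \& Vaughan \cite{MV73} reached $C=5/6$, Selberg \cite{Sel} reached $C=2.81$, and Ramar\'e \& Schlage-Puchta \cite{RSP} reached $C=3.53$. Constants below $2$ are known when the starting point or the modulus lies in certain ranges of powers of $N$, through the work of Motohashi \cite{Mo74}, Iwaniec \cite{Iw82}, Friedlander \& Iwaniec \cite{FI97} and Bourgain \& Garaev \cite{BG}; the saving tends to $0$ as the power grows. Hooley \cite{Ho} initiated the study of bounds valid for almost all classes, his average being over all the reduced residues. As for Theorem~\ref{jac}, Iwaniec \cite{Iw78} showed that a length $O(z^2)$ suffices for every interval, and the bound of \cite{OJ} on Jacobsthal's function lowers this to $O(z^2/(\log z\log\log z)^2)$.

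The constant $2$ and the exponent $2$ are both imposed on general sieves by the parity phenomenon. Selberg asked whether intervals behave better, and Granville \cite{Gr22}, building on Motohashi \cite{Mo79}, showed that they do not if Siegel zeros exist. Discarding a few values of $h$ does not avoid this obstruction. Indeed, half of the reduced classes to an exceptional modulus $q$ would each contain $(2+o(1))x/(\phi(q)\log x)$ primes up to $x=q^A$. For large $A$, this contradicts Theorem~\ref{ap} with $a=1$, $M=0$ and $H=N$. Siegel zeros have now been excluded \cite{OS}, and we show here that this is enough.

We start from Rosser's sieve and estimate some of the terms it throws away, as Iwaniec \& Jutila \cite{IJ} did in another setting. Such a term counts sifted integers in a much shorter interval that starts at $hM/d$. For each $d$ separately, we look at the real number $M/d$. Unless it is very close to a fraction of small denominator, the variation of $h$ raises the level of distribution. If it is close to such a fraction, we build sifted integers out of primes in a progression. The size of $M$ plays no role in either case.

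We fall short of the inequality one would really like, namely Theorem~\ref{main} without exceptions. Our argument says nothing about any given $h$, and in particular about $h=1$. We have not computed $c$ either.

Throughout, $p$ and $\ell$ denote primes, $p(d)$ is the least prime factor of $d$, $\|x\|$ is the distance from $x$ to $\mathbb Z$ and $e(x)=e^{2i\pi x}$. We put $P(z)=\prod_{p<z}p$, $V(z)=\prod_{p<z}(1-1/p)$ and
\[
S(x,J,z)=\#\{n\in\mathbb Z:\ x<n\le x+J,\ (n,P(z))=1\}.
\]

\section{Rosser's weights}

Let $\mathcal P$ be a set of primes below $z$, with $z\ge2$, and let $D\ge z^2$. Consider $d=p_1\cdots p_m$ with $p_1>\dots>p_m$ in $\mathcal P$. We say that the index $j$ \emph{fails} if $p_1\cdots p_{j-1}p_j^3\ge D$. We set $\lambda_d^+=\mu(d)$ if no odd index fails, $\lambda^-_d=\mu(d)$ if no even index fails, and $\lambda^\pm_d=0$ for all other integers $d$. These are the weights of \emph{level} $D$. They vanish for $d\ge D$, and the indicator function of the integers with no prime factor in $\mathcal P$ lies between $\sum_{d|n}\lambda_d^-$ and $\sum_{d|n}\lambda_d^+$. We quote their main terms from \cite[Lemma~3]{Iw80}.

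\begin{lem}\label{rosser}
Let $g$ be multiplicative with $0\le g(p)\le\min(1/2,1/(p-1))$. Put $V=\prod_{p\in\mathcal P}(1-g(p))$ and $s=\log D/\log z$. Then
\begin{align*}
\sum_d\lambda_d^+g(d)&\le V\bigl(F(s)+O((\log D)^{-1/3})\bigr),\\
\sum_d\lambda_d^-g(d)&\ge V\bigl(f(s)+O((\log D)^{-1/3})\bigr),
\end{align*}
with absolute implied constants.
\end{lem}

Here $F$ and $f$ are the functions of the linear sieve. Both are $1+O(e^{-s})$, and $F(2)=e^\gamma$. The function $f$ is increasing and equals $2e^\gamma s^{-1}\log(s-1)$ on $[2,4]$, so that $f(3)>4/5$.

When $\mathcal P$ contains all the primes below $z$, we need to know exactly what the upper bound loses. Let $\F$ be the set of those $d=p_1\cdots p_m$ for which $m$ is odd and is the only odd index that fails. Its elements are smaller than $D$. On iterating Buchstab's identity and stopping at the first odd index that fails, we get (see \cite[Chapter~6]{Opera})
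\begin{equation}\label{id}
\one_{(n,P(z))=1}=\sum_{d|n}\lambda_d^+-\sum_{d\in\F,\ d|n}\one_{(n,P(p(d)))=1}.
\end{equation}

\section{Sifted primes in a progression}

We rely on the following theorem of \cite{OS}, of which proofs are also given in \cite{Ba}, \cite{Ke} and \cite{Gr26}: \emph{there is an absolute $c_1>0$ such that $L(s,\chi)$ has no real zero above $1-c_1/\log q$, for any real primitive character $\chi$ of modulus $q\ge3$.} It enters only through the next lemma.

\begin{lem}\label{gal}
There is an absolute $c_2>0$ such that, when $\exp(\sqrt{\log 2x})\le Q\le x^{c_2}$ and $x/Q\le U\le x$, we have
\[
\sum_{q\le Q}\ \sideset{}{^*}\sum_{\chi\bmod q}\Bigl|\sum_{x<p\le x+U}\chi(p)\log p-\one_{q=1}U\Bigr|\ll U\exp\Bigl(-c_2\frac{\log x}{\log Q}\Bigr),
\]
the star restricting the sum to primitive characters.
\end{lem}

\begin{dem}
This is Gallagher's theorem \cite[Theorem~7]{Ga}, see also \cite[Lemma~4.3]{MV75}, except that an exceptional zero $\beta_1$ gives rise there to an additional term of size $O(Ux^{\beta_1-1})$. Since $1-\beta_1\ge c_1/\log Q$, the right-hand side absorbs this term.
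\end{dem}

\begin{lem}\label{primes}
There is an absolute $\sigma>0$ with the following property. Let $x$ be large, $\exp(\sqrt{\log x})\le y\le x^\sigma$ and $x/y^2\le U\le x$. Let $1\le u\le y$ be an integer. Let $W$ divide $P(y)$ and be odd if $u$ is odd, and let $(\beta,uW)=1$. Then the number of primes $p\in(x,x+U]$ such that
\begin{equation}\label{cond}
p\equiv\beta\pmod u,\qquad p\not\equiv\beta\pmod{u\ell}\quad\text{for all }\ell|W
\end{equation}
is
\[
\gg\frac{U}{\phi(u)\log x}\prod_{\ell|W}\Bigl(1-\frac1\ell\Bigr),
\]
with an absolute implied constant.
\end{lem}

\begin{dem}
For $d|W$, put $g(d)=\phi(u)/\phi(ud)$. This function is multiplicative; $g(\ell)$ equals $1/\ell$ if $\ell|u$ and $1/(\ell-1)$ otherwise. Our assumption on $W$ gives $g(\ell)\le1/2$, whence
\[
V=\prod_{\ell|W}(1-g(\ell))\gg\prod_{\ell|W}(1-1/\ell).
\]
On the group $(\mathbb Z/uW\mathbb Z)^*$, let $\Psi$ be the indicator function of the conditions \eqref{cond}. Its mean is $V/\phi(u)$. With the weights of level $y^3$ attached to the primes dividing $W$, put
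\[
\Phi(n)=\sum_d\lambda_d^-\one_{n\equiv\beta\ (\mathrm{mod}\ ud)}\le\Psi(n).
\]
By Lemma~\ref{rosser}, the mean of $\Phi$ is at least $V/(2\phi(u))$. Expand $\Phi$ in Dirichlet characters. Only conductors up to $uy^3\le y^4$ occur. Since $|\Phi|\le2\Psi-\Phi$, each coefficient is at most $2V/\phi(u)$ in absolute value. Lemma~\ref{gal} with $Q=y^4$ now gives
\[
\sum_{x<p\le x+U}\Psi(p)\log p\ge\frac{UV}{\phi(u)}\Bigl(\frac12-O\bigl(e^{-c_2/(4\sigma)}\bigr)\Bigr),
\]
and we take $\sigma$ small enough.
\end{dem}

\section{Local models for the multiples of a real number}

In this section we show that most of our intervals keep a fair share of sifted integers slightly below the sifting limit.

\begin{thm}\label{local}
There are absolute constants $\eta\in(0,10^{-3})$ and $\kappa>0$ with the following property. Let $z$ be large, $z^{2-\eta}\le J\le z^2$ and $H\ge z^{20}$, and let $Y$ be real. Then
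\[
S(hY,J,z)\ge\kappa J/\log z
\]
for all but at most $Hz^{-\eta}$ of the integers $h\in[1,H]$.
\end{thm}

The value of $\eta$ is fixed towards the end of the proof, and $z$ is large in terms of $\eta$. We put $y=z^{30\eta}$.

\subsection{Choice of the model}

\begin{lem}\label{dich}
Either the conclusion of Theorem~\ref{local} holds with some $\kappa>0$ depending only on $\eta$, or we can write
\begin{equation}\label{major}
Y=\frac av+\theta,\qquad(a,v)=1,\quad1\le v\le y,\quad|\theta|\le yJ/H.
\end{equation}
\end{lem}

\begin{dem}
Fix a smooth function $\psi$ supported in $(0,1)$, with $0\le\psi\le1$ and $\hat\psi(0)>0$. Use the lower bound weights of level $z^{2+\eta}$ for the primes below $z$. By Poisson summation,
\[
S(hY,J,z)\ge\sum_n\psi\Bigl(\frac{n-hY}J\Bigr)\sum_{d|n}\lambda_d^-
=\sum_d\lambda_d^-\frac Jd\sum_{k\in\mathbb Z}\hat\psi\Bigl(\frac{kJ}d\Bigr)e\Bigl(-\frac{khY}d\Bigr).
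\]
As $f(2+\eta)>0$, the terms with $k=0$ contribute $\gg_\eta J/\log z$. Those with $|k|J/d>z^\eta$ contribute $O_\eta(1)$. The others satisfy
\begin{equation}\label{kd}
0<|k|\le z^{3\eta},\qquad z^{2-2\eta}\le d\le z^{2+\eta}
\end{equation}
and have bounded coefficients. Call $R(h)$ their sum. Let $\mathcal N$ be the number of pairs $(k,d)$, $(k',d')$ subject to \eqref{kd} and to
\[
\|Y(k/d-k'/d')\|\le z^{12\eta}/H.
\]
On expanding the square and summing the geometric series, we find that
\[
\sum_{h\le H}|R(h)|^2\ll H\mathcal N+z^{4+8\eta}\cdot Hz^{-12\eta}.
\]
If $\mathcal N\le z^{4-4\eta}$, then $|R(h)|$ exceeds half the main term for only $O_\eta(Hz^{-2\eta}\log^2z)$ values of $h$. This is the first alternative.

Suppose that $\mathcal N>z^{4-4\eta}$. There are at most $4z^{2+7\eta}$ triples $(k,d,k')$, so one of them goes with at least $\frac14z^{2-11\eta}$ values of $d'$. Any two such values $d_1<d_2$ satisfy
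\begin{equation}\label{rho}
\|Y\rho\|\le2z^{12\eta}/H,\qquad\text{where }\rho=\frac{|k'|(d_2-d_1)}{d_1d_2}\le1.
\end{equation}
Take first the two closest ones, so that $d_2-d_1\ll z^{12\eta}$. Multiplying \eqref{rho} by $d_1d_2$ yields a positive integer $v_0\ll z^{15\eta}$ with $\|v_0Y\|\le z^5/H$. Hence $Y=a/v+\theta$ with $(a,v)=1$, $v\le y$ and $|\theta|\le z^5/H$.

Take next the two farthest ones, so that $\rho\gg z^{-2-13\eta}$. The rational number $a\rho/v$ has a denominator at most $z^5$, and by \eqref{rho} it lies within $2z^5/H$ of an integer. It is therefore an integer. Thus $|\theta|\rho=\|Y\rho\|$, and \eqref{rho} gives $|\theta|H\ll z^{2+25\eta}$. This proves \eqref{major}.
\end{dem}

\subsection{Study of the rational model}

Assume \eqref{major}. We know nothing of $a$, which may be divisible by any set of primes. The primes that divide $a$, together with all the primes below $y$, are handled for each $h$ by the next lemma. The use of a small cofactor times a prime is familiar from \cite{Ha} and \cite{HR}.

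\begin{lem}\label{build}
Suppose that $30\eta\le\sigma$. Let $h$ be an integer and $|\xi|\le yJ$. The interval $(ha/v+\xi,ha/v+\xi+J]$ contains at least $c_3J/\log z$ integers that are coprime both to $P(y)$ and to $(a,P(z))$. The constant $c_3>0$ is absolute and does not depend on $\eta$.
\end{lem}

\begin{dem}
Write $ha/v=b/u$ in lowest terms, so that $u|v$ and $a|b$. An integer $n$ lies in our interval exactly when $un-b$ lies in $(u\xi,u\xi+uJ]$. Put $U=uJ/5$. There are a sign $\epsilon=\pm1$ and a number $x\in[U,2uyJ]$ such that the latter interval contains $\epsilon\cdot(x,x+U]$.

Let $m\le y$ be a positive integer with $(m,bu)=1$ and $2|bum$. Let $W$ be the product of the primes below $y$ that do not divide $bm$. It is odd if $u$ is odd. Define $\beta$ by $\epsilon m\beta\equiv-b\pmod{uW}$; it is coprime to $uW$. To each prime $p\in(x/m,(x+U)/m]$ satisfying \eqref{cond} we attach
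\[
n=(b+\epsilon mp)/u,
\]
which is an integer of our interval. No prime factor of $W$ divides $n$, by \eqref{cond}. No prime factor of $m$ divides $n$, since $(m,b)=1$. No prime factor $\ell<z$ of $b$ divides $n$, since $\ell\nmid m$ and $p>z$. So $n$ is of the required kind, and distinct pairs $(m,p)$ give distinct integers $n$.

We have $z\le x/m\le z^3$ and $U/x\ge1/(10y)$. By Lemma~\ref{primes}, each $m$ provides
\[
\gg\frac{uJ}{m\phi(u)\log z}\prod_{\ell<y,\ \ell\nmid b}\Bigl(1-\frac1\ell\Bigr)
\]
primes $p$. The sum of $1/m$ over the allowed values of $m$ is at least
\[
\frac12\sum_{\substack{m\le y/2\\(m,bu)=1}}\frac1m\ge\frac{\log(y/2)}2\,\frac{\phi(u)}u\prod_{\ell<y,\ \ell|b}\Bigl(1-\frac1\ell\Bigr).
\]
We conclude by recalling that $V(y)\log y\gg1$.
\end{dem}

The remaining primes are handled by varying $h$.

\medbreak\noindent{\sc Proof of Theorem~\ref{local}: }
By Lemma~\ref{dich}, we may assume \eqref{major}. Let $\nu^\pm(n)=\sum_{d|n}\lambda_d^\pm$ be formed with the weights of level $\sqrt z$ for the primes below $y$. Let $\nu(n)$ be the lower bound sum of level $z^3$ for the primes of $[y,z)$ that do not divide $a$, and let $\bar\nu$ be its mean value. Lemma~\ref{rosser} and Mertens' theorem give $10\eta\le\bar\nu\le1$. Finally, let $\iota$ be the indicator function of the integers coprime to $(a,P(z))$. Since $\nu^+\ge0$, we have
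\begin{equation}\label{vector}
\one_{(n,P(z))=1}\ge\iota(n)\nu^+(n)\nu(n)-\bigl(\nu^+(n)-\nu^-(n)\bigr).
\end{equation}
By Lemma~\ref{rosser} again, the sum of $\nu^+-\nu^-$ over any interval of length $J$ is $O(\eta^{-1}e^{-1/(60\eta)}J/\log z)$, with an absolute implied constant. We fix $\eta$ so small that this is at most $5\eta c_3J/\log z$ and that $30\eta\le\sigma$.

Put $B=\lfloor z^{14}\rfloor$. After removing at most $vB\le z^{15}$ values, we split the integers $h\le H$ into blocks $\{h_0+vt:0\le t<B\}$. Fix a block and let $I=(h_0Y,h_0Y+J]$. For $h=h_0+vt$, we have $hY=h_0Y+ta+vt\theta$ with $|vt\theta|\le1$. Thus at most one integer of $I+ta$ lies outside $(hY,hY+J]$. Moreover Lemma~\ref{build} applies to $I+ta$, with $\xi=h_0\theta$, and $\iota(n+ta)=\iota(n)$. Summing \eqref{vector} over $I+ta$, we get
\begin{equation}\label{lower}
S(hY,J,z)\ge5\eta c_3\frac J{\log z}-1+R(t),
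\end{equation}
where now
\[
R(t)=\sum_{n\in I}\iota(n)\nu^+(n+ta)\bigl(\nu(n+ta)-\bar\nu\bigr).
\]

When expanded, $R(t)^2$ is a combination with bounded coefficients of $O(z^{11})$ indicator functions of residue classes in $t$. Its mean over $0\le t<B$ therefore differs by $O(1)$ from its mean over $t$ modulo $P(z)$. To bound the latter, fix $t$ modulo $P(y)$. This fixes the numbers $\alpha_n=\iota(n)\nu^+(n+ta)$, and
\[
\sum_{n\in I}\alpha_n^2\le\sum_{d,d'\le\sqrt z}\Bigl(\frac J{[d,d']}+1\Bigr)\ll J\log^3z.
\]
Expand $\nu$ in Ramanujan sums: $\nu(n)=\sum_r\omega_rc_r(n)$, where, with the weights that define $\nu$,
\[
\omega_r=\sum_{r|d}\lambda_d^-/d\ll r^{-1}\log z.
\]
We have $\omega_1=\bar\nu$. Every other $r$ that occurs lies in $[y,z^3]$ and is coprime to $aP(y)$. By orthogonality, the mean of $R(t)^2$ over $t$ modulo $P(z)/P(y)$ equals
\[
\sum_{r>1}\omega_r^2\sum_{\substack{j\bmod r\\(j,r)=1}}\Bigl|\sum_{n\in I}\alpha_ne\Bigl(\frac{jn}r\Bigr)\Bigr|^2
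\le\sum_{r>1}\omega_r^2(J+r)\sum_{n\in I}\alpha_n^2\ll\frac{J^2\log^5z}y.
\]
So $|R(t)|\le\eta c_3J/\log z$ outside a proportion $O(y^{-1}\log^7z)$ of the block. The theorem follows from \eqref{lower}.\hfill$\square$

\section{An average over the discarded moduli}

We have to show that Theorem~\ref{local} applies to enough terms of \eqref{id}. Let $D$ be large and put $L=\log D$. In this section and the next, $\lambda_d^+$ and $\F$ refer to the level $D$ and to all the primes below $\sqrt D$. We set $\Lambda=\sum_d\lambda_d^+/d$, so that Lemma~\ref{rosser} gives
\begin{equation}\label{Lam}
\Lambda\le2/L+O(L^{-4/3}).
\end{equation}
Let $\F^*$ be the set of $d\in\F$ such that $p(d)^{2-\eta}\le D/d\le p(d)^{2-\eta/2}$.

\begin{lem}\label{mass}
There is an absolute $C$ such that, for $L^{0.7}\le\log w\le L$,
\[
\sum_{\substack{d\in\F^*\\ w^{1/C}\le p(d)\le w}}\frac1{d\log p(d)}\gg\frac{\log w}{L^2}.
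\]
\end{lem}

We measure $\F$ by applying \eqref{id} to Selberg's extremal sequence, for which see \cite{Sel} and \cite{HB}.

\begin{dem}
Let $T(X,p)$ count the integers $k\in(1,X]$ coprime to $P(p)$ for which $\Omega(k)$ is even. We need three facts.
\begin{enumerate}
\item[(a)] $T(X,p)\ll X/\log p$, and $T(X,p)=0$ when $X<p^2$.
\item[(b)] $T(X,p)\gg X/\log p$ when $X\ge p^3$ and $X$ is large.
\item[(c)] $T(X,p)\ll Xt/\log^2p$ when $X\le p^2e^t$ and $1\le t\le\log p$.
\end{enumerate}
The bound in (a) is the usual upper bound sieve. For (b), apply the lower bound weights of level $X^{5/6}$ to $1+(-1)^{\Omega(k)}$ and bound the remainders by the prime number theorem. In (c), $k$ is a product of two primes, the smaller one lying in $[p,pe^{t/2}]$, and the estimates of Chebyshev and Mertens suffice.

Let $L^{1/2}\le t\le L/3$ and $x=De^t$. Multiply \eqref{id} by $1-(-1)^{\Omega(n)}$ and sum over $n\le x$. On the left, only primes contribute. On the right, the remainders of the first sum total $O(xL\exp(-c'\sqrt t))$ for some $c'>0$, and the terms $n=d$ of the second sum total $O(D)$. Hence
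\[
E(t):=\frac2x\sum_{d\in\F}T(x/d,p(d))=\Lambda-\frac2{L+t}+O(L^{-2}).
\]
As $E(L^{1/2})\ge0$, we may write \eqref{Lam} as an equality. It follows that
\begin{equation}\label{E}
E(t)\asymp t/L^2\qquad(L^{0.68}\le t\le L/3).
\end{equation}
We deduce that
\begin{equation}\label{up}
\sum_{\substack{d\in\F\\ \log p(d)\le t}}\frac1{d\log p(d)}\ll\frac t{L^2}\qquad(t\ge L^{0.68}).
\end{equation}
For $t\le L/9$, this comes from (b) and the bound for $E(3t)$. For larger $t$, take mean values in \eqref{id} to get $\sum_{d\in\F}V(p(d))/d\le\Lambda$.

Let $\G$ be the set of quotients $d/p(d)$ with $d\in\F$. For $g\in\G$, put $\tau_g=\log(D/g)$, and define
\[
\Gamma(t_1,t_2)=\sum_{g\in\G,\ t_1\le\tau_g\le t_2}\frac1{g\tau_g}.
\]
If $d=g\,p(d)$ is in $\F$, then
\begin{equation}\label{tau}
\tau_g/3\le\log p(d)<\tau_g.
\end{equation}
In particular, all the prime factors of $g$ exceed $e^{\tau_g/3}$. Given $g$ with $\tau_g$ large, choose primes $p'$, $p''$ with
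\[
0.25\,\tau_g\le\log p''<0.3\,\tau_g\le\log p'<\tau_g/3.
\]
Then $\tau'=\log(D/(gp'p''))$ lies between $0.36\,\tau_g$ and $0.45\,\tau_g$. Choose a third prime $p$ with $\tau'/(3-\eta/2)\le\log p\le\tau'/(3-\eta)$. We have $\tau_g/10\le\log p<\log p''$. In $gp'p''p$, the index of $p'$ does not fail while that of $p$ does, and this product belongs to $\F^*$. The sum of $1/(p'p''p)$ over our choices is $\gg1$. Thus, for large $t_1$,
\begin{equation}\label{ext}
\Gamma(t_1,t_2)\ll\sum_{\substack{d\in\F^*\\ t_1/10\le\log p(d)\le t_2}}\frac1{d\log p(d)}.
\end{equation}
With \eqref{up}, this gives $\Gamma(t,2t)\ll t/L^2$ for $t\ge L^{0.68}$.

Now let $K$ be a large constant and $t=(\log w)/(3K)$. We split $E(t)$ in three parts. By (a) and \eqref{up}, the terms with $\log p(d)\le t/K$ contribute $O(t/(KL^2))$.

Consider next the terms with $\log p(d)>Kt$, and write $d=g\,p(d)$. We have $x/d\le p(d)^2e^t$, so that (c) applies. By (a), the term vanishes unless $\tau_g\le3\log p(d)\le\tau_g+t$, and the sum of the reciprocals of the primes in this range is $O(t/\tau_g)$. These terms therefore contribute
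\[
\ll\sum_{g\in\G,\ \tau_g>Kt}\frac{t^2}{g\tau_g^3}
\le\sum_{j\ge0}\frac{\Gamma(2^jKt,2^{j+1}Kt)}{4^jK^2}\ll\frac t{KL^2}.
\]
By (a) and \eqref{tau}, the remaining terms contribute $O(\Gamma(t/K,3Kt))$.

None of these implied constants depends on $K$. We fix $K$ large enough and infer from \eqref{E} that $\Gamma(t/K,3Kt)\gg t/L^2$. Then \eqref{ext} gives the lemma with $C=30K^2$.
\end{dem}

\section{Using Rosser's identity}

Our three theorems come from the next statement, which is in a form that can be averaged over $M$.

\begin{thm}\label{mean}
There is an absolute $c_0>0$ such that, under \eqref{range} and for every real $M$, we have
\[
S(hM,N,\sqrt N)\le\frac{2N}{\log N}-\frac{c_0N\log H}{\log^2N}+\Delta_h\qquad(1\le h\le H),
\]
where $\Delta_h\ge0$ and $\sum_{h\le H}\Delta_h\le NH^{1-c_0}$.
\end{thm}

\begin{dem}
Take $D=N/\log^2N$ and $w=H^{1/20}$, and let $\F'$ be the range of summation in Lemma~\ref{mass}. We sum \eqref{id} over $(hM,hM+N]$ and keep only the moduli of $\F'$ in the last sum. Since $d$ is coprime to $P(p(d))$, we get
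\[
S(hM,N,\sqrt N)\le N\Lambda+D-\sum_{d\in\F'}S\Bigl(h\frac Md,\frac Nd,p(d)\Bigr).
\]
For $d\in\F'$ we have $p(d)^{2-\eta}\le N/d\le p(d)^2$ and $H\ge p(d)^{20}$. So Theorem~\ref{local} applies with $Y=M/d$. Its exceptional set $\mathcal H_d$ has at most $Hw^{-\eta/C}$ elements. Therefore
\[
S(hM,N,\sqrt N)\le N\Lambda+D-\sum_{d\in\F'}\frac{\kappa N}{d\log p(d)}+\Delta_h,
\qquad\Delta_h=\sum_{\substack{d\in\F'\\ h\in\mathcal H_d}}\frac{\kappa N}{d\log p(d)}.
\]
By \eqref{up}, we have $\sum_h\Delta_h\ll NHw^{-\eta/C}$. By \eqref{Lam}, $N\Lambda+D$ is at most $2N/\log N+O(N(\log N)^{-4/3})$. By Lemma~\ref{mass}, the sum we subtract is $\gg N\log H/\log^2N$. This dominates the previous error term, because $\log H\ge(\log N)^{3/4}$.
\end{dem}

To obtain Theorem~\ref{main}, note that $\pi(hM+N)-\pi(hM)$ is at most $S(hM,N,\sqrt N)+\sqrt N$. We have $\Delta_h\le N/\log^2N$ with at most $H^{1-c_0}\log^2N$ exceptions. Since
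\[
\frac2{\log N}-\frac{2c\log H}{\log^2N}\le\frac2{\log N+c\log H},
\]
any $c\le c_0/4$ will do once $N_0$ is large.

\section{Progressions and the sifting limit}

\subsubsection*{Proof of Theorem~\ref{ap}}

If $(ha,q)>1$, the class contains at most one prime. Assume that $(ha,q)=1$. The primes to be counted are of the form $ha+qn$ with $n\in(hM_0,hM_0+N]$, where $M_0=(M-a)/q$. Let $b$ run through the integers of $[1,P(\sqrt N)]$ such that $qb\equiv a\pmod\ell$ for every $\ell<\sqrt N$ not dividing $q$.

Suppose that $ha+qn$ is a prime not less than $\sqrt N$. Then none of these $\ell$ divides $n+hb$. Since $(h,q)=1$, the integer $n+hb$ is coprime to $P(\sqrt N)$ for a proportion at least $\phi(q)/q$ of the $b$'s. Our number of primes is thus at most
\[
\sqrt N+\frac q{\phi(q)}\operatorname*{mean}_b\,S\bigl(h(M_0+b),N,\sqrt N\bigr).
\]
We apply Theorem~\ref{mean} to each $M_0+b$. The mean of $\Delta_h$ over $b$ still has a sum over $h$ at most $NH^{1-c_0}$, and we conclude as for Theorem~\ref{main}.\hfill$\square$

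\subsubsection*{Proof of Theorem~\ref{jac}}

Put $N=z^2H^{-c}$ and, from now on, $L=\log N$. Buchstab's identity reads
\[
S(hM,N,z)=S(hM,N,N^{1/3})-\sum_{N^{1/3}\le p<z}S\Bigl(h\frac Mp,\frac Np,p\Bigr).
\]
By Lemma~\ref{rosser} with level $N/L^2$, the first term is at least
\[
\frac{2N\log2}L+O(NL^{-4/3}).
\]
In the sum we have $p\ge\sqrt{N/p}$, and the pair $(N/p,H)$ satisfies \eqref{range}. So Theorem~\ref{mean} bounds each term. Mertens' theorem gives $1/3\le\sum_p1/p\le1$ and
\[
\sum_{N^{1/3}\le p<z}\frac{2N}{p\log(N/p)}=\frac{2N\log2}L+O\Bigl(\frac{N(1+c\log H)}{L^2}\Bigr).
\]
When $c$ is small enough in terms of $c_0$, we reach
\[
S(hM,N,z)\ge\frac{c_0N\log H}{4L^2}-\Delta'_h,
\]
with $\Delta_h'\ge0$ and $\sum_{h\le H}\Delta'_h\le NH^{1-c_0}$. The right-hand side is positive for all but $H^{1-c_0}L^2\le H^{1-c}$ values of $h$.\hfill$\square$

\end{document}
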